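\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Deterministic Fully Dynamic Maximal Independent Set\\ with Sublinear Worst-Case Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that explicitly maintains a \emph{maximal independent set} (MIS) under edge insertions and deletions and spends $O(\min\{m^{4/5},\sqrt{mn}\}\log n)$ time on \emph{every} update. Here $n$ is the number of vertices and $m$ bounds the number of edges. In particular, no update takes more than $O(n^{3/2}\log n)$ time.

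Behnezhad et al.\ and Chechik and Zhang [FOCS'19] obtained polylogarithmic update time against an oblivious adversary. Without that assumption, the known sublinear bounds are amortized, including the recent randomized $\Ot(m^{5/8})$ bound of Chen, Fan, and Zhang. To our knowledge, the best worst-case bound in terms of $m$ against an adaptive adversary was the $O(m)$ cost of recomputing from scratch, even with randomization. A polynomial bound is unavoidable, since one update can force $\Omega(\sqrt m)$ changes.

The algorithm replaces the secret random order of the oblivious algorithms by a deterministic family of independent sets, one of which is cheap to repair after any short sequence of updates. The same idea gives an $\Ot(n^{3/2})$ worst-case bound for vertex updates. It also gives an oracle that reports an MIS after $f$ vertex failures in $\Ot(f^2)$ time, which is essentially optimal under the OMv hypothesis.
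\end{abstract}

\section{Introduction}

A maximal independent set (MIS) is among the easiest objects to compute in a static graph: one greedy pass suffices. It is much harder to keep one up to date. When an edge is inserted between two of its vertices, one of them has to leave, and a large part of the graph may lose its only neighbor in the set.

We study this problem in \emph{fully dynamic} graphs, where edges are inserted and deleted one at a time. We ask for the strongest usual guarantee: the algorithm is deterministic, it stores the MIS explicitly, and its time bound holds for each individual update. A deterministic algorithm works in particular against an \emph{adaptive} adversary, who chooses each update after seeing the previous answers.

\head{Related Work on Dynamic MIS.}
Censor-Hillel, Haramaty, and Karnin~\cite{CHK} showed that the greedy MIS of a random vertex order changes in $O(1)$ vertices per update in expectation. After the sublinear algorithms of Assadi, Onak, Schieber, and Solomon~\cite{AOSS18,AOSS19}, Behnezhad, Derakhshan, Hajiaghayi, Stein, and Sudan~\cite{BDHSS} and Chechik and Zhang~\cite{CZ} maintained this MIS in polylogarithmic expected time. By a reduction of~\cite{BFH}, they also obtained polylogarithmic worst-case bounds with high probability. Both algorithms need an \emph{oblivious} adversary, who fixes the updates in advance.

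Against an adaptive adversary, progress has been on amortized time. The deterministic $O(\min\{\Delta,m^{3/4}\})$ bound of~\cite{AOSS18}, where $\Delta$ is the maximum degree, was improved to $O(\min\{\Delta,m^{2/3}\})$ by Gupta and Khan~\cite{GK}; see also~\cite{DZ}. Chen, Fan, and Zhang~\cite{CFZ} recently gave a randomized algorithm with $\Ot(m^{5/8})$ amortized time. Bernstein, Bhattacharya, Fischer, Kiss, and Saranurak~\cite{BBFKS} proved that combinatorial algorithms need $m^{1/2-o(1)}$ amortized time under the combinatorial Boolean matrix multiplication hypothesis.

Much less is known about the worst case. An adaptive adversary can force $\Omega(n)$ membership changes in one update~\cite[Appendix A]{AOSS18}. Running this construction on $\sqrt m$ vertices shows that explicit algorithms need $\Omega(\sqrt m)$ worst-case time. The upper bounds we know of are $O(m)$, by recomputation, and $O(\Delta^2)$, by local repair. Both are $\Theta(n^2)$ on dense graphs. Other worst-case results change the model, for example by supplying a prediction of the update sequence~\cite{KK}.

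\head{Our Contribution.}
We show that a polynomial saving over recomputation is possible on every update, at every density, and without randomness.

\begin{theorem}[main result]\label{thm:main}
Let $G$ be a fully dynamic graph on $n$ vertices, and let $m$ be a given upper bound on its number of edges. After $O((n+m)\log n)$ preprocessing time, a deterministic algorithm maintains an MIS of $G$ explicitly with worst-case update time
\[
O\big(\min\{m^{4/5},\ \sqrt{mn}\}\cdot\log n\big).
\]
\end{theorem}

The algorithm uses only balanced search trees. Theorem~\ref{thm:main} does not settle the complexity of MIS against adaptive adversaries. It leaves a polynomial gap to the $\Omega(\sqrt m)$ lower bound, and it does not improve the amortized bounds above.

\subsection{Other Implications of our Approach}

\head{Vertex Updates.}
A \emph{vertex update} replaces all edges at one vertex by an arbitrary new set of edges at that vertex. The second bound of Theorem~\ref{thm:main} also holds for such updates.

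\begin{corollary}\label{cor:vertex}
If $m\ge n$, an MIS can be maintained explicitly and deterministically under vertex updates in $O(\sqrt{mn}\log n)$ worst-case time.
\end{corollary}

\head{Vertex Failures.}
If we may spend more time preprocessing a fixed graph, the cost of recovering from failures depends only logarithmically on the size of the graph.

\begin{theorem}\label{thm:oracle}
Given a graph $G$ and $f\ge1$, one can deterministically build in $O(f(n+m)\log^2 n)$ time a list of maximal independent sets $I_1,\dots,I_q$ and the following oracle. Given a set $F$ of at most $f$ vertices, it returns in $O(f^2\log^3 n)$ time an index $j$ and a set $Z$ such that $(I_j\setminus F)\cup Z$ is an MIS of $G-F$. Under the OMv hypothesis, no such oracle has polynomial preprocessing time and query time $\Ot(f^{2-\varepsilon})$ for a constant $\varepsilon>0$.
\end{theorem}

\section{Our Techniques}

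The simple amortized algorithm adds a vertex to the MIS whenever it has no neighbor there. An update removes at most one vertex, so few vertices enter on average. A single removal, however, can uncover $\Omega(n)$ vertices. Finding an MIS among them is then a static problem of full size, and it must be solved before the next update.

A random order avoids this because each fixed vertex is unlikely to be important. Assign every vertex outside the MIS to a neighbor inside it, called its \emph{parent}. Behnezhad et al.~\cite[Theorem 3]{BDHSS} prove that, for a random order and a suitable choice of parents, deleting a fixed vertex changes $O(\log n)$ parents in expectation. An adaptive adversary simply attacks the vertices that turned out to have many children. We could hold a reserve of solutions and switch to another after each attack, but computing one solution per update is no better than recomputation.

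Our first step is to compute the whole reserve for about the price of one solution. We run a \emph{decremental} MIS algorithm and record its solution once per round. In each round, a vertex is charged for its children. When its total charge reaches a threshold, it is \emph{retired}, that is, deleted from the graph. Every vertex enters and leaves the solution at most once, so all rounds together scan each edge only a constant number of times. We obtain the following guarantee.

\medskip\noindent\textbf{Theorem~\ref{thm:rotation}} (informal). \emph{In $\Ot(m+kn)$ time, one can retire at most $r$ vertices and compute $O(k)$ independent sets, each dominating all unretired vertices, with the following property. Any $k$ vertices have only $O(kn/r)$ children in at least one of these sets.}
\medskip

After $k$ updates, we pick the stored set in which the endpoints of these updates have the fewest children, and remove the endpoints from it. Only the endpoints, their children, and the retired vertices can now be undominated. There are $O(kn/r+r)$ of them, which is $O(\sqrt{kn})$ for $r=\sqrt{kn}$. We complete the solution on these vertices by testing all pairs, in $\Ot(kn)$ time. The stored sets are never modified, and the guarantee holds for all choices of endpoints at once, so nothing needs to be hidden. Rebuilding in the background every $k$ updates gives update time $\Ot(m/k+kn)$, which is $\Ot(\sqrt{mn})$ for the best $k$.

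Two further obstacles arise when $n$ is large compared with $\sqrt m$. First, counting children is too crude, since a child of small degree is cheap to repair. We therefore charge for each child its degree, truncated at the square root of the time budget. Second, switching between stored sets may change $\Omega(n)$ vertices, which is too many to write down. We therefore fix one MIS on the vertices of very low degree, share it among all stored sets, and change it only slightly at each rebuild. Both modifications fit in the budget $m^{4/5}$.

\head{Origins of the Ingredients.}
Removing vertices whose accumulated congestion passes a threshold, and treating them separately at query time, is the method of Probst Gutenberg and Wulff-Nilsen~\cite{PW} for worst-case dynamic shortest paths. It builds on~\cite{Thorup,ACK}, which also use background rebuilding. Precomputing a balanced collection of solutions appears in the decremental triangle algorithm of~\cite{BBFKS}. Gupta and Khan~\cite{GK} give a few vertices the lowest priority and recompute their MIS after each update, and they describe decremental MIS in linear total time. What we add is the way these fit together for MIS: retirement is itself a decremental process, so a balanced family costs about as much as one of its members.

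\section{Preliminaries}\label{sec:prelim}

\head{Notation.}
Graphs are simple and have a fixed vertex set $V$ of size $n\ge2$. We assume $1\le m\le n^2$. We write $N_G(v)$ for the neighborhood of $v$ in $G$, and $N_G(A)=\bigcup_{v\in A}N_G(v)$. For a weight function $w$, let $w(A)=\sum_{v\in A}w(v)$. We write $[q]=\{1,\dots,q\}$ and use $\triangle$ for symmetric difference. Maintaining an MIS \emph{explicitly} means that after each update we hold a correct membership bit for every vertex and a linked list of the members.

\head{Operations.}
Sets and maps are stored in balanced search trees, and an \emph{operation} is a step that takes $O(\log n)$ worst-case time. A graph is stored as a map from its non-isolated vertices to their degrees and neighbor sets. Thus an adjacency test takes $O(1)$ operations, and copying or traversing the graph takes $O(m)$ operations.

\head{Parameters.}
We use a phase length $k$, degree thresholds $\theta\le s$, and $f=4k$:
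\[
(k,\theta,s)=
\begin{cases}
\big(\lceil m^{1/5}\rceil,\ \lceil m^{1/5}\rceil,\ \lceil m^{2/5}\rceil\big) & \text{if } n\ge m^{3/5},\\[2pt]
\big(\lceil \sqrt{m/n}\,\rceil,\ 0,\ \lceil (mn)^{1/4}\rceil\big) & \text{otherwise.}
\end{cases}
\]
Then $s^2=\Theta(\min\{m^{4/5},\sqrt{mn}\})$, so our goal is $O(s^2)$ operations per update.

Let $S$ be a graph with at most $m$ edges. A vertex is \emph{low} in $S$ if its degree is at most $\theta$, and \emph{high} otherwise. It is \emph{large} if its degree exceeds $s$, and \emph{small} otherwise. Every large vertex is high. The \emph{weight} of $u$ is $w(u)=\min\{\deg_S(u),s\}$. Let $h$ be the number of high vertices.

\begin{observation}\label{obs:par}
The following bounds hold:
\[
\textup{(P1) } ks^2=\Theta(m),\qquad
\textup{(P2) } h=O(s^2),\qquad
\textup{(P3) } k(\theta+1)=O(s),\qquad
\textup{(P4) } k\,w(V)=O(s^3).
\]
They hold for the second choice of parameters whenever $n\le m\le n^2$.
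\end{observation}

\begin{proof}
For the first choice, (P1) and (P3) are immediate. Also $h\le 2m/\theta\le 2m^{4/5}$ and $k\,w(V)\le 2km=O(m^{6/5})$.

For the second choice, $n\le m$ gives $\sqrt{m/n}\le k\le2\sqrt{m/n}$, and (P1) follows. We have $h\le n\le\sqrt{mn}$. Since $m\le n^3$, we have $k\le 2(mn)^{1/4}$. Finally, $k\,w(V)\le kns\le 2\sqrt{mn}\,s\le 2s^3$.
\end{proof}

\section{Repairing a Snapshot: Data Structures \& The Algorithm}\label{sec:alg}

Fix a graph $S$ with at most $m$ edges, called the \emph{snapshot}. It will be a recent version of the dynamic graph. Throughout this section, weights and the terms low, high, small, and large refer to $S$. Let $G$ be the current graph. We are given a set $F$ of \emph{touched} vertices such that
\begin{equation}\label{eq:touched}
|F|\le f,\quad\text{and $G$ and $S$ differ only on pairs with both endpoints in $F$.}
\end{equation}
This section proves the following lemma. The set $L$ in its statement is part of the data structure.

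\begin{lemma}\label{lem:repair}
Given the data structure $\mathcal D(S)$, the graph $G$, and a set $F$ satisfying \eqref{eq:touched}, Algorithm~1 takes $O(s^2)$ operations and does not modify $\mathcal D(S)$. It produces a representation of an MIS $I$ of $G$ that supports membership tests in $O(1)$ operations. It also lists a set $B$ of $O(s^2)$ vertices with $I\triangle L\subseteq B$.
\end{lemma}

\subsection{Data Structures}

The main component is given by the next theorem, which we prove in Section~\ref{sec:rotation}.

\begin{theorem}\label{thm:rotation}
Let $H=(R,E_H)$ be a graph with positive integer vertex weights $w$, and let $f,r\ge1$ be integers. In $O(|E_H|+f(|R|+1))$ operations, one can deterministically compute a set $U\subseteq R$, independent sets $J_1,\dots,J_{2f}$ of $H$, and sets $C_j(v)\subseteq N_H(v)$ for $j\in[2f]$ and $v\in J_j$, with the following properties. Put $C_j(v)=\emptyset$ for $v\notin J_j$.
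\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $|U|\le r$.
\item For each $j$, every vertex of $R\setminus(U\cup J_j)$ lies in $C_j(v)$ for some $v\in J_j$.
\item For each $v$, the indices $j$ with $v\in J_j$ form a (possibly empty) interval.
\item For every set $F$ of at most $f$ vertices, some $j$ satisfies $\sum_{v\in F}w(C_j(v))\le 2f\,w(R)/r$.
\end{enumerate}
\end{theorem}

We call $C_j(v)$ the \emph{children} of $v$ in solution $j$. The data structure $\mathcal D(S)$ consists of the following.
\begin{itemize}[itemsep=2pt]
\item A copy of $S$ and a list of its high vertices.
\item An MIS $L$ of the subgraph of $S$ induced by the low vertices. Every isolated vertex is in $L$, so we store $L$ through its complement, which has at most $2m$ vertices.
\item The output of Theorem~\ref{thm:rotation} for $H=S[R]$ and $r=s$, where $R$ is the set of high vertices with no neighbor in $L$. High vertices have positive weight, so the theorem applies. We also store the numbers $w(C_j(v))$.
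\item For each $j\in[2f]$ and each large vertex $u$, the count $c_j(u)=|N_S(u)\cap(L\cup J_j)|$.
\end{itemize}
By the definition of $R$, each set $L\cup J_j$ is independent in $S$.

\subsection{The Algorithm}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1.} Computing an MIS of $G$ from $\mathcal D(S)$ and $F$.
\begin{enumerate}[itemsep=1pt,topsep=4pt]
\item Choose $j\in[2f]$ minimizing $\sum_{v\in F}w(C_j(v))$. Let $K=(L\cup J_j)\setminus F$.
\item List the set $X=F\cup U\cup N_S(F\cap L)\cup\bigcup_{v\in F}C_j(v)$.
\item Find the set $Y$ of vertices in $X\setminus K$ that have no neighbor in $K$ in the graph $G$.
\item Compute an MIS $Z$ of $G[Y]$ greedily.
\item Return $I=K\cup Z$, and the set $B$ consisting of $F$, $Z$, and all high vertices.
\end{enumerate}
\end{minipage}}
\end{center}

The sets $K$ and $I$ are not written out. We test membership in them by looking up $L$, $J_j$, $F$, and $Z$. Steps 3 and 4 cannot afford to scan the neighborhoods of large vertices, and are implemented as follows.

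\head{Finding $Y$.}
Since $K\cap F=\emptyset$, condition \eqref{eq:touched} implies that every vertex has the same neighbors in $K$ in the graphs $G$ and $S$. For a small vertex $u\in X$, we scan $N_S(u)$. For a large vertex $u\in X$, the number of its neighbors in $K$ equals
\[
c_j(u)-\big|\{v\in F\cap(L\cup J_j): uv\in E(S)\}\big|,
\]
which we compute by going through $F$.

\head{Listing the edges of $G[Y]$.}
We test every pair in $Y\cap F$ for adjacency in $G$. On all other pairs, $G$ agrees with $S$. Among those pairs, we find the edges with a small endpoint by scanning $N_S(u)$ for each small $u\in Y$. We find the remaining edges by testing every pair of large vertices of $Y$.

\subsection{Correctness \& The Running Time}

\begin{claim}\label{cl:correct}
If $G$ and $S$ agree on all pairs disjoint from $F$, then the set $I$ defined by Algorithm~1 is an MIS of $G$.
\end{claim}

\begin{proof}
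The set $K$ is independent in $S$ and disjoint from $F$, so it is independent in $G$. The set $Z$ is independent and has no neighbor in $K$. Hence $I$ is independent.

Let $u\notin I$. If $u\in X$, then either $u$ has a neighbor in $K$, or $u\in Y$ and it has a neighbor in $Z$.

Suppose that $u\notin X$. Then $u\notin F$, and therefore $u\notin L\cup J_j$. It suffices to find a vertex $v\in K$ adjacent to $u$ in $S$, because the pair $uv$ is then disjoint from $F$. If $u$ has a neighbor $v\in L$ in $S$, then $v\notin F$, as otherwise $u\in N_S(F\cap L)\subseteq X$. So $v\in K$. If $u$ has no such neighbor, then $u$ is high by the maximality of $L$, and thus $u\in R$. Since $u\notin U\cup J_j$, Theorem~\ref{thm:rotation}(b) gives $v\in J_j$ with $u\in C_j(v)$. Again $v\notin F$, as otherwise $u\in X$. So $v\in K$.
\end{proof}

\begin{claim}\label{cl:size}
We have $w(X)=O(s^2)$ and $|X|=O(s^2)$. The set $X$ contains $O(s)$ large vertices and can be listed in $O(s^2)$ operations.
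\end{claim}

\begin{proof}
Vertices of $L$ have degree at most $\theta$. By Theorem~\ref{thm:rotation}(a) and (P3), the first three sets in Step~2 have at most $f+s+f\theta=O(s)$ elements, counted with repetitions. Each has weight at most $s$. By the choice of $j$, Theorem~\ref{thm:rotation}(d), and (P4),
\[
\sum_{v\in F}w(C_j(v))\le \frac{2f\,w(R)}{s}\le\frac{8k\,w(V)}{s}=O(s^2).
\]
Children have weight at least one, so this also bounds their number. The bounds on $w(X)$, $|X|$, and the listing time follow. Each large vertex has weight exactly $s$, so $X$ contains at most $w(X)/s=O(s)$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Correctness is Claim~\ref{cl:correct}. Recall that $f=O(s)$ by (P3). Step~1 takes $O(f^2)$ operations, and Step~2 is bounded by Claim~\ref{cl:size}. In Steps 3 and 4, a small vertex $u$ costs $O(w(u)+1)$ operations, for a total of $O(w(X)+|X|)=O(s^2)$. Each of the $O(s)$ large vertices costs $O(f)$ operations in Step~3. Step~4 tests $O(f^2+s^2)$ pairs, and its greedy pass is linear in the number of vertices and edges listed. The total is $O(s^2)$.

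The set $J_j$ contains only high vertices. Thus a low vertex outside $F\cup Z$ belongs to $I$ if and only if it belongs to $L$, which proves $I\triangle L\subseteq B$. Finally, $|B|\le f+|X|+h=O(s^2)$ by (P2).
\end{proof}

\section{A Balanced Family of Independent Sets: Proof of Theorem~\ref{thm:rotation}}\label{sec:rotation}

The theorem is trivial if $R$ is empty. Otherwise, set $\beta=2f\,w(R)/r>0$.

\head{The Construction.}
We maintain a set $U$ of \emph{retired} vertices, initially empty, and an MIS $J$ of $H-U$, initially computed greedily. Each vertex $u$ keeps the set $N_H(u)\cap J$. We update these sets by scanning the neighborhood of a vertex whenever it enters or leaves $J$. Each vertex $v$ also has a \emph{charge} $\lambda(v)$, initially zero. For $j=1,\dots,2f$, round $j$ does the following.
\begin{enumerate}[itemsep=1pt]
\item Record $J_j=J$. Each vertex $u\in R\setminus(U\cup J)$ chooses one parent in $N_H(u)\cap J$, which is nonempty by maximality. Let $C_j(v)$ be the set of vertices that chose $v$.
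\item For each $v\in J$, add $w(C_j(v))$ to $\lambda(v)$. If now $\lambda(v)\ge\beta$, move $v$ from $J$ to $U$.
\item Go through $R\setminus(U\cup J)$ once, adding to $J$ each vertex that has no neighbor in $J$ at its turn.
\end{enumerate}
After each round, $J$ is again an MIS of $H-U$. We output the final set $U$.

\head{Running Time and Property (c).}
A vertex leaves $J$ only by retiring, after which it never returns. It therefore enters and leaves $J$ at most once, which proves (c). It also shows that all neighborhood scans together take $O(|E_H|+|R|)$ operations. Everything else takes $O(|R|)$ operations per round.

\head{Properties (a) and (b).}
A vertex has at most one parent in each round, so the charges increase by at most $w(R)$ per round. Their final sum is at most $2f\,w(R)=r\beta$. Each retired vertex has charge at least $\beta$, so $|U|\le r$. The set $U$ only grows. Hence a vertex outside the final set $U$ and outside $J_j$ chose a parent in round $j$, which proves (b).

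\head{Property (d).}
Fix $F$ with $|F|\le f$. Call an index $j$ \emph{bad} if a vertex of $F$ retires in round $j$, and \emph{good} otherwise. Each vertex retires at most once, so at least $f$ of the $2f$ indices are good.

Consider $v\in F$. If $v$ never retires, its total charge is less than $\beta$. If it does retire, its charge before that round is less than $\beta$, that round is bad, and $v$ has no children afterwards. In both cases,
\[
\sum_{j\text{ good}} w(C_j(v))\le\beta .
\]
Summing over $v\in F$ gives at most $f\beta$. Since there are at least $f$ good indices, one of them satisfies $\sum_{v\in F}w(C_j(v))\le\beta$. This completes the proof of Theorem~\ref{thm:rotation}.\qed

\section{Fully Dynamic MIS: Putting Everything Together}\label{sec:together}

\subsection{Building the Next Snapshot}

To keep the output explicit, consecutive snapshots must have nearly the same set $L$.

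\begin{lemma}\label{lem:build}
Suppose that $S'$ is obtained from $S$ by at most $k$ given edge updates, and that both graphs have at most $m$ edges. From $\mathcal D(S)$, and without modifying it, one can build $\mathcal D(S')$ in $O(ks^2)$ operations. Its set $L'$ satisfies $|L\triangle L'|=O(s)$, and $L\triangle L'$ is listed within the same time.
\end{lemma}

\begin{proof}
We copy $S$ and the complement of $L$, and apply the updates to the copy of $S$. This takes $O(m+k)$ operations. Let $T$ be the set of endpoints of the updates, and let $Q=T\cup N_S(T\cap L)$. By (P3), $|Q|\le2k(\theta+1)=O(s)$.

Start with $L'=L\setminus T$. These vertices have the same neighborhoods in $S$ and $S'$, so they are low and independent in $S'$. Go through $Q$, and add to $L'$ each vertex that is low in $S'$ and has no $S'$-neighbor in $L'$ at its turn. This takes $O(|Q|(\theta+1))=O(s^2)$ operations, and $L\triangle L'\subseteq Q$.

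We check that $L'$ is maximal among the low vertices of $S'$. For those in $Q$, this holds by construction. A low vertex $u\notin Q$ is not in $T$, so it was also low in $S$. Either $u\in L\setminus T$, or $u$ has a neighbor $v\in L$ in $S$. In the latter case $v\notin T$, since $u\notin Q$. Thus $v\in L'$, and the edge $uv$ is present in $S'$.

Next we find the high vertices of $S'$ and the new set $R$, and apply Theorem~\ref{thm:rotation}. This takes $O(m+f(h+1))$ operations. To obtain the counts $c_j$, we compute $c_1$ by one pass over the edges. For each later $j$, we copy $c_{j-1}$ and adjust it by scanning the neighborhoods of the vertices in $J_{j-1}\triangle J_j$. By Theorem~\ref{thm:rotation}(c), each neighborhood is scanned at most twice in these adjustments. So the counts also take $O(m+f(h+1))$ operations, which is $O(ks^2)$ by (P1) and (P2).
\end{proof}

\subsection{The Worst-Case Update Time}

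\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the updates into phases $1,2,\dots$ of $k$ updates each. Let $S_0$ be the initial graph, and let $S_i$ be the graph at the end of phase $i$.

During preprocessing, we compute $L$ for $S_0$ greedily and build the rest of $\mathcal D(S_0)$ as in Lemma~\ref{lem:build}. We run Algorithm~1 with $F=\emptyset$ and write out its answer. By (P1), this takes $O(n+m)$ operations.

\head{Scheduling.}
Phase~1 uses $\mathcal D(S_0)$. Each phase $i\ge2$ uses $\mathcal D(S_{i-2})$. During such a phase we also build $\mathcal D(S_{i-1})$ from $\mathcal D(S_{i-2})$ and the recorded updates of phase $i-1$, and we release the structure that is no longer in use. By Lemma~\ref{lem:build}, this work takes $O(ks^2)$ operations. We perform $O(s^2)$ of them during each update, so it finishes by the end of the phase. The construction reads only data that stay fixed throughout the phase.

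At every update, we first apply the update to the current graph $G$. We let $F$ be the set of endpoints of all updates since the snapshot in use. There are at most $2k$ such updates, so \eqref{eq:touched} holds with $f=4k$. We then run Algorithm~1, which takes $O(s^2)$ operations by Lemma~\ref{lem:repair}.

\head{Writing the Output.}
Let $I_t$ and $B_t$ be the sets returned after update $t$, and let $L_t$ be the set $L$ of the structure then in use. Since $I_t\triangle L_t\subseteq B_t$ for every $t$,
\[
I_{t-1}\triangle I_t\ \subseteq\ B_{t-1}\cup B_t\cup(L_{t-1}\triangle L_t).
\]
The last set is empty unless the structure has just been replaced, in which case Lemma~\ref{lem:build} has listed it. The right side is therefore available as a list of $O(s^2)$ vertices. We test each of them for membership in $I_t$, and correct its bit and its entry in the output list.

Each update takes $O(s^2)$ operations in total, which is $O(\min\{m^{4/5},\sqrt{mn}\}\log n)$ time.
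\end{proof}

\subsection{Vertex Updates}

\begin{proof}[Proof of Corollary~\ref{cor:vertex}]
Use the second choice of parameters, for which Observation~\ref{obs:par} holds because $n\le m$. Note that $fn=O(s^2)$. Let $F$ consist of the at most $2k$ vertices updated since the snapshot. Then $G$ and $S$ agree on all pairs disjoint from $F$, so Claim~\ref{cl:correct} applies. Claim~\ref{cl:size} is unchanged.

In Steps 3 and 4, we handle each $u\in F$ by scanning $N_G(u)$, for $O(fn)$ operations in total. Vertices outside $F$, and pairs disjoint from $F$, are handled as before. Since $\theta=0$, the set $L$ is the set of isolated vertices. At each rebuild we apply the recorded updates in $O(kn)$ operations and recompute $L$ directly. Finally, we rewrite all $n=O(s^2)$ output bits after each update.
\end{proof}

\section{Extension to Vertex-Failure Oracles}

\head{What is Different?}
Theorem~\ref{thm:rotation} leaves the retired vertices to be handled at query time. With more preprocessing, we can finish every solution in advance and balance the children of these vertices as well. We now build all solutions together, one vertex at a time. Vertices that acquire many children are postponed to a later pass.

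\subsection{Data Structures}

Let $\ell=\lfloor\log_2 n\rfloor+1$ and $q=2f\ell$. Start with $I_1=\dots=I_q=\emptyset$. A vertex is \emph{free in $j$} if it is neither in $I_j$ nor adjacent to $I_j$. Each pass has an \emph{active} set $A$ that contains every vertex free in some $j$. Initially $A=V$.

In a pass, we process the vertices $v\in A$ in turn. For each $v$, we go through $j=1,\dots,q$. If $v$ is free in $j$, we let $C_j(v)$ be the set of its neighbors that are currently free in $j$, and add $v$ to $I_j$. As soon as $v$ has acquired at least $2q$ children in this pass, counted over all $j$, we stop processing it. We then mark the current index $j$ as \emph{exceptional} for $v$, and put $v$ in the next active set $A'$. A vertex that is never stopped is free in no $j$ after its turn, so $A'$ is a valid active set. As before, $C_j(v)=\emptyset$ for $v\notin I_j$.

\begin{claim}\label{cl:passes}
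After $\ell$ passes, every $I_j$ is an MIS of $G$, and every vertex outside $I_j$ is a child of a vertex in $I_j$. Each vertex $v$ has at most $\ell$ exceptional indices, and the sum of $|C_j(v)|$ over its other indices is at most $2q\ell$.
\end{claim}

\begin{proof}
A vertex becomes a child in a given solution at most once, and only while it is active. So a pass creates at most $q|A|$ children, and $|A'|\le|A|/2$. After $\ell$ passes the active set is empty and no vertex is free. A vertex stops being free in $j$ only by joining $I_j$ or becoming a child, which proves the first statement. In each pass, $v$ receives at most one exceptional index, and fewer than $2q$ children at the other indices. This proves the second statement.
\end{proof}

We store $G$, the sets $I_j$ and $C_j(v)$ with their sizes, and all counts $|N_G(u)\cap I_j|$. Each vertex joins each solution at most once, and the sizes of the active sets decrease geometrically. Hence the construction takes $O(q(n+m))$ operations.

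\subsection{Putting Everything Together: Proof of Theorem~\ref{thm:oracle}}

\begin{proof}
Given $F$, choose $j$ minimizing $\sum_{v\in F}|C_j(v)|$, in $O(fq)$ operations. By Claim~\ref{cl:passes}, at most $f\ell=q/2$ indices are exceptional for some vertex of $F$. Over the remaining indices, these sums add up to at most $2q\ell f$. So the minimum is at most $4f\ell$.

Let $X=\bigcup_{v\in F}C_j(v)\setminus F$. Every vertex outside $I_j\cup F\cup X$ has a parent in $I_j\setminus F$. For each $u\in X$, we count its neighbors in $I_j\setminus F$ by subtracting its neighbors in $I_j\cap F$ from the stored count. Let $Z$ be a greedy MIS of the vertices of $X$ whose count is zero, computed by testing all pairs. Then $(I_j\setminus F)\cup Z$ is an MIS of $G-F$. The query takes $O(f^2\ell^2)$ operations, which is $O(f^2\log^3n)$ time.

For the lower bound we use the following result of Henzinger, Krinninger, Nanongkai, and Saranurak~\cite{HKNS}. Under the online matrix-vector multiplication (OMv) hypothesis, for every constant $\delta>0$, no algorithm can preprocess a Boolean $N\times N$ matrix $M$ in polynomial time and then compute the Boolean products $x^{\mathsf T}My$ for $N$ online pairs $(x,y)$ in $O(N^{3-\delta})$ total time.

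Let $G$ be the bipartite graph on the rows and columns of $M$ with an edge for each 1-entry, and let $f=2N$. Given $(x,y)$, let $F$ consist of the rows outside the support of $x$ and the columns outside the support of $y$. Then $x^{\mathsf T}My=0$ if and only if $G-F$ has no edges. This holds if and only if the reported MIS is all of $V\setminus F$, which we check in $\Ot(N)$ time. An oracle with polynomial preprocessing time and query time $\Ot(f^{2-\varepsilon})$ would therefore refute the hypothesis.
\end{proof}

\end{document}
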